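# Dense Nuclear Fréchet Subalgebras of C\*-algebras: Spectral Invariance and Finite Summability

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $B$ be a separable C\*-algebra. We prove that $B$ has a dense Fréchet \*-subalgebra $A$ which is at once $m$-convex, spectral invariant, and nuclear as a locally convex space. If $B$ is a crossed product by a compactly generated Lie group $G$, then $A$ can be chosen so that $G$ acts differentiably on it by translation. No growth or amenability condition is needed.

If $B$ is simple and is not an algebra of compact operators, then $A$ can be chosen so that any given countable set of $K$-homology classes is represented by $1$-summable Fredholm modules over $A$. More generally, this holds when $B$ is primitive and antiliminal. By contrast, $C(\mathbb T)\otimes\mathcal O_\infty$ has a class which is not finitely summable over any dense subalgebra.

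We also determine when a nuclear subalgebra can preserve joint spectral radii. The obstruction is an entropy. It vanishes for a finitely generated group exactly when the growth is subexponential, and for a diffeomorphism exactly when the topological entropy is zero.

## Contents

§0. Introduction
§1. Boxes and Holomorphic Maps
§2. Nuclear Spectral Invariant Subalgebras
§3. Crossed Products by Lie Groups
§4. Finite Summability
§5. Conditions for an Isoradial Subalgebra
§6. Examples

## §0 Introduction

Let $B$ be a separable C\*-algebra, for example a crossed product by a Lie group $G$. In [Sc 1], Schweitzer constructed smooth crossed products $G\rtimes^\sigma E$ and studied three properties which a dense Fréchet subalgebra $A\subseteq B$ may share with $C^\infty(M)\subseteq C(M)$. These are $m$-convexity, nuclearity as a locally convex space, and spectral invariance. The last gives $K_*(A)\cong K_*(B)$ [Bo] [Sc 2].

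Nuclearity and spectral invariance pull in opposite directions. For a group algebra, the first requires weights which outgrow the group, while the second requires weights of subexponential growth. All three properties can be had for compactly generated Type R Lie groups of polynomial growth [Sc 1] [Sc 3], and for Harish-Chandra's Schwartz algebra. See [CW] for spectral invariance under a subexponential growth condition.

Beyond such cases, the known constructions lose one of the properties. Jolissaint's space of rapidly decreasing functions is a spectral invariant algebra for free groups, but it is nuclear only in polynomial growth [Jo, Thm 3.1.7]. A nuclear $m$-convex subalgebra of the Cuntz algebra $\mathcal O_2$ is constructed in [Sc 4]. To our knowledge, it was not known whether $\mathcal O_2$ or $C^*_r(F_2)$ has any dense subalgebra with all three properties. We show that there is no obstruction.

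**Theorem A.** *Every separable C\*-algebra $B$ has a dense, nuclear, $m$-convex, spectral invariant Fréchet \*-subalgebra. It may be chosen to contain any given nuclear Fréchet space which is continuously included in $B$.*

In §2 we prove this for every separable $m$-convex Fréchet algebra $B$. In §3 we obtain such subalgebras, differentiable under translation, for all crossed products by compactly generated Lie groups.

The main use of a smooth subalgebra is to compute index pairings by cyclic cocycles. For this one wants $K$-homology classes to be represented by finitely summable Fredholm modules [Co 1]. Such representatives have been found for particular families: AF algebras [Ra], Cuntz–Krieger algebras [GM], boundary crossed products of certain hyperbolic groups [EN], and Ruelle algebras [Ge]. Each proof uses the geometry of the family. In §4 we prove a general theorem.

**Theorem B.** *Let $B$ be a separable C\*-algebra with a faithful irreducible representation whose image contains no nonzero compact operator. For example, $B$ may be any separable simple C\*-algebra other than an algebra of compact operators. Let $\Lambda$ be a countable set of even or odd $K$-homology classes of $B$. Then $B$ has a dense, nuclear, $m$-convex, spectral invariant Fréchet \*-subalgebra over which every class in $\Lambda$ has a $1$-summable representative.*

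Some hypothesis on $B$ is needed. A commutative counterexample with infinitely generated $K$-theory is given in [GM]. We show that $C(\mathbb T)\otimes\mathcal O_\infty$, whose $K$-groups are both $\mathbb Z$, is also a counterexample. In Theorem B one cannot prescribe a subspace as in Theorem A. Indeed, for higher rank lattices $\Gamma$, Puschnigg [Pu] has ruled out nontrivial Fredholm modules for $C^*_r(\Gamma)$ which are finitely summable over $\mathbb C\Gamma$.

The usual criteria for spectral invariance, such as differential seminorms [BC] and strong spectral invariance [Sc 3], bound products of different elements. They make $A$ *isoradial* in the sense of [Me], meaning that joint spectral radii in $A$ and $B$ agree. In §5 and §6 we show that no such criterion could give Theorem A.

**Theorem C.** *Let $D$ be a countable set which contains $1$ and generates a dense subalgebra of a unital Banach algebra. Then $D$ lies in a nuclear isoradial Fréchet subalgebra if and only if each finite subset of $D$ has zero entropy (Definition 5.1).*

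*A unital C\*-algebra with a dense nuclear isoradial Fréchet \*-subalgebra is a nuclear C\*-algebra, and each of its nonzero quotients has a tracial state.*

The last statement is modelled on the work of Kirchberg and Vaillant on subexponential growth [KV]. Compare also [Co 2].

The proof of Theorem A rests on the fact that holomorphic maps take nuclear sets to nuclear sets. We use a quantitative form of this due to Cohen, DeVore and Schwab [CDS] [CD]. It lets us adjoin all resolvents to the unit balls of our seminorms, while general products are allowed to grow. Theorem B combines Voiculescu's theorem with the convexity argument used by Arveson for quasicentral approximate units [Ar]. Both results are existence theorems. The algebras are not explicit, unlike those in the papers cited above, and we do not compute their cyclic homology.

All algebras are over $\mathbb C$. A *Fréchet subalgebra* of $B$ is a subalgebra with a Fréchet topology for which multiplication and the inclusion are continuous. A unital subalgebra is *spectral invariant* if it contains the inverse of each of its elements which is invertible in $B$. In the nonunital case we adjoin units. The word *nuclear* is meant in the sense of locally convex spaces, except in the phrase "nuclear C\*-algebra". We write $S^n$ for the set of products of $n$ elements of $S$, and $\mathcal L^p$ for the Schatten classes.

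## §1 Boxes and Holomorphic Maps

In this section we define a numerical measure of the nuclearity of a set, and estimate its change under a holomorphic map. It is essential that the constants do not depend on the Banach spaces involved.

For a seminorm $p$ and a set $V$, let $M_p(V,\varepsilon)$ be the supremum of the cardinalities of subsets of $V$ whose points have mutual distances greater than $\varepsilon$. We use two standard facts about a Fréchet space $E$; see [Mi] and [Pi, Chaps. 8, 9].

**(N1)** Suppose that for each continuous seminorm $p$ there is a zero neighborhood $V$ with $\log M_p(V,\varepsilon)=O(\varepsilon^{-2})$ as $\varepsilon\to0$. Then $E$ is nuclear. This is Mityagin's criterion, in which any fixed exponent will do.

**(N2)** If $E$ is nuclear, its topology is given by Hilbert seminorms. Given one of them and $q>0$, there is a larger one such that the canonical map of completions has singular values $O(n^{-q})$.

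**Definition 1.1.** Let $X$ be a Banach space, and let $(x_i)$ be a countable family in $X$ with $\sum\|x_i\|^{1/2}<\infty$. Its *box* is
$$\operatorname{Box}(x_i)=\Big\{\sum\lambda_ix_i:|\lambda_i|\le1\Big\}.$$
For $S\subseteq X$, let $\nu_X(S)\in[0,\infty]$ be the infimum of $\sum\|x_i\|^{1/2}$ over all boxes containing $S$.

By scaling, concatenating and multiplying families, we get
$$\nu_X(tS)=t^{1/2}\nu_X(S),\qquad \nu_X\Big(\bigcup_jS_j\Big)\le\sum_j\nu_X(S_j),\qquad \nu_X(ST)\le\nu_X(S)\nu_X(T).\tag{1.2}$$
Here $t>0$, the union is countable, and in the last inequality $X$ is a Banach algebra.

Boxes are compact and absolutely convex. So if $X$ is continuously included in a Banach space $B$, then $\nu_X(S)$ is unchanged when $S$ is replaced by its closed absolutely convex hull in $B$.

**Lemma 1.3.** *Let $\nu_X(Z)<L$ and let $m\ge1$ be an integer. Then $Z$ is covered by at most $(2m)^{2m}$ sets $z+\operatorname{Box}(y_i)$, where $z\in Z$ and*
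$$\sum\|y_i\|\le 4L^2/m,\qquad \sum\|y_i\|^{1/2}\le2L.$$
*In particular, $\log M_X(Z,\varepsilon)\le C_L\varepsilon^{-2}$ for $\varepsilon\le1$, where $C_L$ depends only on $L$.*

*Proof.* Let $Z\subseteq\operatorname{Box}(x_i)$, with $\sum\|x_i\|^{1/2}\le L$ and $\|x_i\|$ decreasing. Then $\|x_i\|^{1/2}\le L/i$. Hence $\sum\|x_i\|\le L^2$ and $\sum_{i>m}\|x_i\|\le L^2/m$.

Cover the unit disc by $(2m)^2$ squares of side $1/m$. Choose coefficients for each point of $Z$, and sort the points by the squares which contain their first $m$ coefficients. If $z$ belongs to one of the resulting classes, that class lies in $z+\operatorname{Box}(y_i)$, where $y_i=2x_i/m$ for $i\le m$ and $y_i=2x_i$ for $i>m$. These vectors satisfy the stated bounds. The covering sets have diameter at most $8L^2/m$, which gives the last statement. ∎

The next lemma is a version of the estimates in [CDS] and [CD]. We prove it because we need the uniformity of the constant.

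**Lemma 1.4.** *For $L,\varepsilon>0$ there is a constant $\Gamma(L,\varepsilon)$ with the following property. Let $X,Y$ be Banach spaces and let $Z\subseteq Y$ satisfy $\nu_Y(Z)<L$. Let $F$ be a holomorphic map from the open $\varepsilon$-neighborhood of $Z$ into $X$, with $\|F\|\le C$. Then*
$$\nu_X(F(Z))\le\Gamma(L,\varepsilon)\,C^{1/2}.$$

*Proof.* Apply Lemma 1.3 with $m=\lceil64L^2/\varepsilon\rceil$, and consider one of the sets $z+\operatorname{Box}(y_i)$. Discard the zero vectors, and put $b_i=\|y_i\|/\varepsilon$ and $\beta=2L/\varepsilon^{1/2}$. Then $\sum b_i\le1/16$ and $\sum b_i^{1/2}\le\beta$.

For a finitely supported multi-index $\alpha$ of order $n$, let $t_\alpha\in X$ be the Taylor coefficient of $\lambda\mapsto F(z+\sum\lambda_iy_i)$. Set $\lambda_i=0$ when $\alpha_i=0$. In the remaining variables, Cauchy's estimate on the polydisc $|\lambda_i|<\alpha_i/(nb_i)$ gives
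$$\|t_\alpha\|\le C\,\frac{n^n}{\alpha^\alpha}\,b^\alpha\le Ce^n\,\frac{n!}{\alpha!}\,b^\alpha .$$

Write $b_i=c_id_i$ with $d_i=\min(1/2,\,8\beta b_i^{1/2})$. Then $c_i\le2b_i+b_i^{1/2}/(8\beta)$, so $\sum c_i\le1/4$. Also $\sum d_i\le8\beta^2$. By the Cauchy–Schwarz inequality and the multinomial theorem,
$$\sum_\alpha\|t_\alpha\|^{1/2}\le C^{1/2}\Big(\sum_{n\ge0}(e/4)^n\Big)^{1/2}\prod_i(1-d_i)^{-1/2}\le 2e^{8\beta^2}C^{1/2}.$$

The Taylor series represents $F$ for finitely supported $\lambda$ with $|\lambda_i|\le1$, and hence by continuity for all such $\lambda$. So $F$ maps $z+\operatorname{Box}(y_i)$ into $\operatorname{Box}(t_\alpha)$. We may take $\Gamma=2(2m)^{2m}e^{8\beta^2}$. ∎

## §2 Nuclear Spectral Invariant Subalgebras

We prove Theorem A in the more general form which will be needed in §4.

**Theorem 2.1.** *Let $B$ be a separable $m$-convex Fréchet algebra. Let $j\colon E\to B$ be a continuous linear map from a nuclear Fréchet space. Then $B$ has a dense, nuclear, $m$-convex, spectral invariant Fréchet subalgebra $A$ such that $j$ maps $E$ continuously into $A$. If $B$ has a continuous involution, $A$ may be taken to be a Fréchet \*-subalgebra.*

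*Proof.* We may assume that $B$ is unital. Otherwise we apply the unital case to $B\oplus\mathbb C$ and intersect the result with $B$.

We may also assume that $j(E)$ is dense. To arrange this, choose a bounded sequence $b_n$ with dense span, and add to $E$ the space of rapidly decreasing sequences, mapped by $\lambda\mapsto\sum\lambda_nb_n$.

In Steps 1–4, $B$ is a Banach algebra. We renorm it so that $\|1\|=1$ and so that the involution, if there is one, is isometric.

*Step 1. The data.* By (N2) there are continuous Hilbert seminorms $p_0\le p_1\le\cdots$ on $E$, with completions $E_k$, such that $\|j(x)\|\le p_0(x)$ and the singular values $\sigma_i$ of $E_{k+1}\to E_k$ satisfy $\sum\sigma_i^{1/2}\le1/8$. Let $O_k\subseteq B$ be the image of the unit ball of $p_k$. In the involutive case, include the adjoints in $O_k$.

Suppose that $X$ is a Banach space continuously included in $B$, whose unit ball contains $O_k$. Then $j$ extends to a contraction $E_k\to X$. In the involutive case, so does the conjugate linear map $x\mapsto j(x)^*$. The singular value decomposition therefore gives
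$$\nu_X(O_{k+1})\le1/4.\tag{2.2}$$

Put $\delta_k=\frac12+2^{-k-2}$ and $\varepsilon_k=\delta_k-\delta_{k+1}$. For $U\subseteq B$ and an integer $L\ge1$, let
$$R_{k,L}(U)=\{(1-a)^{-1}:a\in LU,\ \|a\|\le\delta_k\}.$$
Set $\gamma_{0,L}=1/4$. By recursion on $k$, choose $0<\gamma_{k+1,L}\le\gamma_{k,L}$ so that
$$\gamma_{k+1,L}^{1/2}\;\Gamma(L+1,\varepsilon_k)\;\gamma_{k,L+1}^{-1/2}\le2^{-L-2}.\tag{2.3}$$

*Step 2. Finite towers.* Fix $N$. Put $U^N_k=\{0\}$ for $k>N$. For $k=N,N-1,\dots,0$, put
$$P^N_k=O_k\cup\bigcup_{L\ge1}\gamma_{k,L}\,R_{k,L}(U^N_{k+1}),\tag{2.4}$$
and let $U^N_k$ be the closed absolutely convex hull in $B$ of $\bigcup_{n\ge1}(P_k^N)^n$.

The resolvents in (2.4) have norm at most $4$, so $U^N_k$ lies in the unit ball of $B$. It is closed under products, and under the involution if there is one. Hence it is the unit ball of a Banach algebra $X_k\subseteq B$, which contains $1$ when $k\le N$. Downward induction on $k$ gives
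$$U^N_{k+1}\subseteq U^N_k\subseteq U^{N+1}_k .$$

We claim that
$$\nu_{X_k}(U^N_{k+1})\le1\qquad\text{for all }k.\tag{2.5}$$
This is clear for $k\ge N$. Let $k<N$, and assume (2.5) for $k+1$. The set
$$Z=\{a\in LU^N_{k+2}:\|a\|\le\delta_{k+1}\}$$
then satisfies $\nu_{X_{k+1}}(Z)<L+1$.

If $a$ is in the $\varepsilon_k$-neighborhood of $Z$ in $X_{k+1}$, then $a\in(L+1)U^N_{k+1}$ and $\|a\|\le\delta_k$. By (2.4), $1-a$ has an inverse in $X_k$ of norm at most $1/\gamma_{k,L+1}$. Inversion in $X_k$ is holomorphic, so Lemma 1.4 applies to the map $a\mapsto(1-a)^{-1}$ with $Y=X_{k+1}$ and $X=X_k$. Together with (2.3), it gives
$$\nu_{X_k}\big(\gamma_{k+1,L}R_{k+1,L}(U^N_{k+2})\big)\le2^{-L-2}.$$
Summing over $L$ and adding (2.2), we get $\nu_{X_k}(P^N_{k+1})\le1/2$. By (1.2), $\nu_{X_k}(U^N_{k+1})\le\sum_{n\ge1}2^{-n}=1$. This proves (2.5).

*Step 3. The algebra.* Let $U_k$ be the closure in $B$ of $\bigcup_NU^N_k$. It is the unit ball of a Banach algebra $A_k\subseteq B$, with norm $\|\ \|_k$, and $U_{k+1}\subseteq U_k$. Thus $A=\bigcap_kA_k$ is a unital $m$-convex Fréchet subalgebra of $B$. In the involutive case its norms are \*-isometric. Since $O_k\subseteq U_k$, the map $j$ takes $E$ continuously into $A$. In particular $A$ is dense.

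Consider a finite subset of $U_{k+1}$ with mutual $\|\ \|_k$-distances greater than $\varepsilon$. The norm $\|\ \|_k$ is lower semicontinuous on $B$, because $U_k$ is closed. So we can move these points into some $U^N_{k+1}$ while keeping the distances greater than $\varepsilon$. The norm with unit ball $U^N_k$ dominates $\|\ \|_k$. By (2.5) and Lemma 1.3,
$$\log M_{\|\ \|_k}(U_{k+1},\varepsilon)\le C_2\,\varepsilon^{-2}\qquad(\varepsilon\le1).$$
By (N1), $A$ is nuclear.

*Step 4. Spectral invariance.* Let $a\in A$ with $\|a\|\le1/2$, and fix $k$. Choose $L$ with $a\in LU_{k+1}$. Then $a$ is a limit in $B$ of elements $a_i\in LU^{N_i}_{k+1}$ with $N_i\ge k$. Eventually $\|a_i\|\le\delta_k$, and then $\gamma_{k,L}(1-a_i)^{-1}\in U_k$. As $U_k$ is closed, $(1-a)^{-1}\in A_k$. Hence $(1-a)^{-1}\in A$.

Now let $x\in A$ be invertible in $B$. By density there is $y\in A$ with $\|1-xy\|\le1/2$. Then $x^{-1}=y(xy)^{-1}\in A$.

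*Step 5. The general case.* Write $B$ as the projective limit of its Banach algebra completions $B_i$, with maps $\pi_i\colon B\to B_i$. In the involutive case, use \*-isometric seminorms. Apply Steps 1–4 to $\pi_i\circ j$ to get $A^{(i)}\subseteq B_i$, and put
$$A=\{a\in B:\pi_i(a)\in A^{(i)}\text{ for all }i\}.$$
This is identified with the closed subalgebra of compatible sequences in $\prod_iA^{(i)}$. So it is a nuclear $m$-convex Fréchet algebra. It contains $j(E)$ continuously, and it is spectral invariant because each $A^{(i)}$ is. ∎

## §3 Crossed Products by Lie Groups

We show that the subalgebra of Theorem 2.1 can be made compatible with a Lie group.

Let $G$ be a compactly generated Lie group, with exponentiated word weight $\omega$. Then $D=\mathcal S^\omega(G)$ is a nuclear Fréchet \*-algebra on which left translation is differentiable [Sc 1, 1.2.21, 1.3.13, 6.13, 6.24].

Let $G$ act strongly continuously on a separable C\*-algebra $B$. Suppose that $E\subseteq B$ is a nuclear Fréchet \*-subalgebra on which the action is differentiable and $\omega$-tempered. Then $G\rtimes^\omega E$ is a Fréchet \*-algebra, isomorphic as a Fréchet space to the nuclear space $D\widehat\otimes E$ [Sc 1, 4.9, 6.34]. We allow $E=0$.

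**Theorem 3.1.** *Let $C$ be the full or reduced crossed product of $B$ by $G$. Then $C$ has a dense, nuclear, $m$-convex, spectral invariant Fréchet \*-subalgebra $\mathcal A$ which contains $G\rtimes^\omega E$, and on which $G$ acts differentiably by left and right multiplication.*

*Proof.* Regard $D$ as a subalgebra of the multiplier algebra of $C$. Let $\widetilde C$ be the separable unital C\*-algebra generated by $C$ and $D$. Theorem 2.1 gives a subalgebra $A\subseteq\widetilde C$ which continuously contains $D$ and $G\rtimes^\omega E$, and which contains a dense sequence from $C$. Then $I=A\cap C$ is a closed \*-ideal of $A$, dense in $C$.

Let $\mathcal A$ be the image of the multiplication map $D\widehat\otimes I\widehat\otimes D\to I$, with the quotient topology. This is a nuclear Fréchet space with a continuous involution. It is dense in $C$, since $D$ contains an approximate unit for $L^1(G)$. Left multiplication by $G$ is induced by the differentiable action on the first tensor factor, so it is differentiable. Taking adjoints gives the same for right multiplication.

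The formula
$$(f\otimes b\otimes h,\ a,\ f'\otimes b'\otimes h')\longmapsto f\otimes(bhaf'b')\otimes h'$$
shows that $(x,a,y)\mapsto xay$ is a continuous map $\mathcal A\times A\times\mathcal A\to\mathcal A$. So $\mathcal A$ is a Fréchet algebra. Moreover, for each continuous seminorm $p$ on $\mathcal A$ there are a continuous seminorm $q$ on $\mathcal A$ and an index $k$ with
$$p(x_1\cdots x_n)\le q(x_1)\,\|x_2\|_k\cdots\|x_{n-1}\|_k\,q(x_n)\qquad(n\ge2).$$
By [Sc 1, Thm 3.1.4], $\mathcal A$ is $m$-convex.

If $x\in\mathcal A$ and $1-x$ has an inverse $a$ in $\widetilde C$, then $a\in A$ and $a=1+x+xax$. Hence $\mathcal A$ is spectral invariant.

Finally, $G$ acts differentiably on $G\rtimes^\omega E$ by left multiplication. The Dixmier–Malliavin theorem [DM, Thm 3.3] writes each of its elements as a finite sum of products $fF$, with $f\in C_c^\infty(G)$ and $F\in G\rtimes^\omega E$. Applying the theorem again to $F^*$, we see that $G\rtimes^\omega E$ lies in the span of $DID$. ∎

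## §4 Finite Summability

We prove Theorem B, and then show that its hypotheses cannot be omitted. Unless stated otherwise, $B$ is a separable unital C\*-algebra, and representations are unital and act on separable Hilbert spaces. Our reference for $K$-homology is [HR, Chap. 8].

**Definition 4.1.** An *odd Fredholm module* is a pair $(\pi,P)$, where $\pi$ is a representation and $P$ is a projection such that
$$d(a)=[P,\pi(a)]$$
is compact for all $a\in B$. An *even Fredholm module* is a triple $(\pi_+,\pi_-,T)$, where $T\colon H_+\to H_-$ is unitary modulo compact operators and
$$d(a)=T\pi_+(a)-\pi_-(a)T$$
is compact for all $a\in B$. After a compact perturbation, $T$ is an isometry or a coisometry with finite dimensional defect. A module so normalized is *$p$-summable over $A$* if $d(a)\in\mathcal L^p$ for all $a\in A$.

A representation is *ample* if it is faithful and its image contains no nonzero compact operator. By Voiculescu's theorem [HR, §3.4], any two ample representations are intertwined modulo compact operators by a unitary.

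The next two lemmas are standard. The first goes back to Glimm [Gl] and Dixmier.

**Lemma 4.2.** *If $B$ has an ample irreducible representation, then it has infinitely many pairwise inequivalent ones.*

*Proof.* The algebra $B$ has no ideal isomorphic to an algebra of compact operators, since the given representation would act on that ideal by compact operators. So every faithful irreducible representation $\pi$ is ample. By Glimm's lemma, every state is then a weak\* limit of vector states of $\pi$, given by unit vectors which tend weakly to zero.

In particular, the vector states of $\pi$ are dense in the Baire space of pure states. As the primitive ideal space is second countable, the pure states with faithful GNS representation form a dense $G_\delta$ set.

The vector states of a fixed $\pi$ are covered by countably many closed norm balls of radius $1$, centered at vector states. These balls are weak\* closed. They have no interior in the pure state space, because the approximating states from Glimm's lemma have distance tending to $2$ from each center. So each faithful equivalence class is meager. ∎

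**Lemma 4.3.** *Let $\pi,\pi'$ be ample. Every class in $K^1(B)$ has the form $[\pi,P]$, and every class in $K^0(B)$ has the form $[\pi,\pi',T]$.*

*Proof.* By adding degenerate modules, we can write a given class as $[\rho,P]$ or as $[\rho,\rho,T]$, with $\rho$ ample. By Voiculescu's theorem, we may assume that $\rho(a)-\pi(a)$ is compact for all $a$.

In the odd case, rotation matrices commute with $\rho\oplus\pi$ modulo compact operators. They carry $P\oplus(1-P)$ to $1\oplus0$ when applied to the part $0\oplus(1-P)$. Hence $[\rho,P]+[\pi,1-P]=0$. The same holds with $\pi$ in place of $\rho$, so $[\rho,P]=[\pi,P]$.

In the even case, the usual rotation homotopy gives
$$[\rho_1,\rho_3,T_2T_1]=[\rho_1,\rho_2,T_1]+[\rho_2,\rho_3,T_2].$$
Fix a unitary $W$ which intertwines $\pi$ and $\pi'$ modulo compact operators. Then
$$[\pi,\pi',WT]=[\pi,\pi',W]+[\rho,\rho,T].$$
The last term is an arbitrary class, so the left side is too. ∎

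The main step is the following.

**Theorem 4.4.** *Suppose that $B$ has an ample irreducible representation, and let $x_1,x_2,\dots$ be even or odd $K$-homology classes. Then the $x_j$ have representatives, with associated maps $d_j$, such that*
$$\{a\in B: d_j(a)\text{ has finite rank for every }j\}$$
*is dense in $B$.*

*Proof.* By Lemmas 4.2 and 4.3, we can choose representatives so that all the representations which occur in them are irreducible and pairwise inequivalent.

For each $j$ we define a von Neumann algebra $\mathcal M_j$ and a Banach space $Y_j$ of compact operators.

- In the odd case, $\mathcal M_j=\mathcal B(H)$, and $Y_j$ consists of the compact $y$ with $PyP=(1-P)y(1-P)=0$.
- In the even case, $\mathcal M_j=\mathcal B(H_+)\oplus\mathcal B(H_-)$, and $Y_j=\mathcal K(H_+,H_-)$.

In both cases $d_j(B)\subseteq Y_j$, and the finite rank elements are dense in $Y_j$. The formula for $d_j$ defines a $\sigma$-weakly continuous map $\bar d_j$ on $\mathcal M_j$.

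Every $y\in Y_j$ equals $\bar d_j(m)$ for some $m\in\mathcal M_j$ with $\|m\|\le\|y\|$. In the odd case take $m=[P,y]$. In the even case take $m=(T^*y,0)$ if $TT^*=1$, and $m=(0,-yT^*)$ if $T^*T=1$.

Give $Y=Y_1\oplus\cdots\oplus Y_n$ the maximum norm, and put $\Delta=(d_1,\dots,d_n)\colon B\to Y$. We claim that

$$\text{the image under }\Delta\text{ of the open unit ball of }B\text{ contains that of }Y.\tag{4.5}$$

The representations are irreducible and inequivalent, so the image of $B$ is weakly dense in $\mathcal M_1\oplus\cdots\oplus\mathcal M_n$. By the Kaplansky density theorem, each $y$ in the unit ball of $Y$ is a $\sigma$-weak limit of elements $\Delta(b)$ with $\|b\|\le1$.

All these operators are compact, and the dual of the compact operators is the trace class. So the convergence is weak convergence in the Banach space $Y$. The image of the unit ball is convex, and therefore $y$ lies in its norm closure. Successive approximation, as in the proof of the open mapping theorem, gives (4.5).

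Now let $a_0\in B$ and $\varepsilon>0$. Suppose that $d_j(a_{n-1})$ has finite rank for $j<n$. Choose $y\in Y_n$ with $\|y\|<2^{-n}\varepsilon$, such that $d_n(a_{n-1})+y$ has finite rank. By (4.5) there is $b\in B$ with
$$\|b\|<2^{-n}\varepsilon,\qquad d_n(b)=y,\qquad d_j(b)=0\quad(j<n).$$
Put $a_n=a_{n-1}+b$. The limit $a=\lim a_n$ satisfies $\|a-a_0\|<\varepsilon$. For each $n$, the operator $d_n(a)=d_n(a_n)$ has finite rank. ∎

*Proof of Theorem B.* First let $B$ be unital. Take the modules of Theorem 4.4, and put
$$\mathcal B=\{a\in B:d_j(a)\in\mathcal L^1\text{ for all }j\}.$$
Each $d_j$ satisfies the Leibniz rule. So the norms $\|a\|+\|d_j(a)\|_{\mathcal L^1}$ make $\mathcal B$ an $m$-convex Fréchet algebra. It is separable, being a closed subspace of $B\times\prod_j\mathcal L^1$.

It is also closed under adjoints. In the even case this holds because $d(a^*)^*-T^*d(a)T^*$ has finite rank. The involution is continuous by the closed graph theorem.

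The identity
$$d(a^{-1})=-\pi_-(a^{-1})\,d(a)\,\pi_+(a^{-1}),$$
with $\pi_\pm=\pi$ in the odd case, shows that $\mathcal B$ is spectral invariant in $B$. By Theorem 4.4 it is dense. Applying Theorem 2.1 to $\mathcal B$ gives the required subalgebra.

If $B$ is not unital, the given representation extends to an ample irreducible representation of its unitization. Every $K$-homology class also extends to the unitization. Apply the unital case and intersect with $B$. ∎

The Chern character of a $1$-summable Fredholm module is represented by a trace in the even case, and by a cyclic $1$-cocycle in the odd case [Co 1]. These are continuous on the algebra just constructed, and they compute the index pairing. This gives the following.

**Corollary 4.6.** *Let $B$ be as in Theorem B. Assume that $B$ satisfies the universal coefficient theorem and has finitely generated $K$-theory. Then a single subalgebra $A$ as in Theorem B works for all of $K^*(B)$. Every homomorphism $K_0(B)\to\mathbb C$ is given by a continuous trace on $A$, and every homomorphism $K_1(B)\to\mathbb C$ by a continuous cyclic $1$-cocycle on $A$. In particular, the Chern character $K_*(B)\otimes\mathbb C\to HP_*(A)$ is injective.*

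*Proof.* The group $K^*(B)$ is countable and maps onto $\operatorname{Hom}(K_*(B),\mathbb Z)$. The latter spans $\operatorname{Hom}(K_*(B),\mathbb C)$. ∎

Next we show that a center can obstruct finite summability.

**Theorem 4.7.** *Suppose that $B$ contains two isometries with orthogonal ranges. Let $(\pi,P)$ be an odd Fredholm module which is $p$-summable over some dense subalgebra, where $1\le p<\infty$. Then it has index zero on every central unitary of $B$.*

*Consequently, $C(\mathbb T)\otimes\mathcal O_\infty$ has a $K$-homology class with no finitely summable representative over any dense subalgebra.*

*Proof.* We suppress $\pi$. The elements $a$ with $[P,a]\in\mathcal L^p$ form a dense \*-subalgebra $A$, closed under holomorphic functional calculus. Let $v_1,v_2$ be the isometries. Approximate $v_i/\sqrt2$ by $t_i\in A$, and put $s_i=t_i(t_1^*t_1+t_2^*t_2)^{-1/2}$. For a close enough approximation,
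$$s_i\in A,\qquad \sum s_i^*s_i=1,\qquad \Big\|\sum s_is_i^*\Big\|\le2/3.$$

The map $\Phi(y)=\sum s_i^*ys_i$ has norm $1$ on $\mathcal B(H)$. By duality it has norm at most $2/3$ on $\mathcal L^1$. By interpolation it has norm at most $(2/3)^{1/p}$ on $\mathcal L^p$. It also follows that $\Phi^n(y)\to0$ in operator norm for every compact $y$.

Let $z$ be central, and put $y=[P,z]$. Since $z$ commutes with $s_i$, we have $[y,s_i]=[[P,s_i],z]$. Therefore
$$y-\Phi(y)=\sum s_i^*[s_i,y]$$
has $\mathcal L^p$ norm at most a constant times $\|z\|$. As $y=\sum_{n\ge0}\Phi^n(y-\Phi(y))$, there is a constant $C$ with
$$\|[P,z]\|_{\mathcal L^p}\le C\|z\|\qquad\text{for all central }z.$$

If $w$ is unitary, then $[P,w]$ is isometric on the kernel of $PwP$ in $PH$. So for a central unitary $w$, the kernel and cokernel of $PwP$ have dimension at most $C^p$. Taking $w=u^n$ for all $n$, we see that the index of any central unitary $u$ is zero.

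The inclusion $C(\mathbb T)\to C(\mathbb T)\otimes\mathcal O_\infty$ is a $KK$-equivalence. Hence some odd class has index $1$ on the central unitary which generates $C(\mathbb T)$. ∎

**Remark 4.8.** The countability of $\Lambda$ is also needed. Let $B$ be a unital Kirchberg algebra which satisfies the universal coefficient theorem, with $K_1(B)$ free of infinite rank. Let $A$ be any dense spectral invariant Fréchet \*-subalgebra, and represent a basis of $K_1(B)$ by unitary matrices $u_n$ over $A$.

By the closed graph theorem, a finitely summable module over $A$ satisfies $\|d(a)\|_{\mathcal L^p}\le C\|a\|_k$ for some integers $p,C,k$. Its indices on the $u_n$ are thus bounded by one of countably many fixed sequences. But every sequence of integers occurs for some class in $K^1(B)$.

## §5 Conditions for an Isoradial Subalgebra

In this section $B$ is a unital Banach algebra with $\|1\|=1$, and any involution is isometric. We prove the first part of Theorem C.

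**Definition 5.1.** For a bounded subset $S$ of a Fréchet algebra $A$, the *joint spectral radius* is
$$\rho_A(S)=\sup_p\ \limsup_n\ \sup_{w\in S^n}p(w)^{1/n},$$
where $p$ runs over the continuous seminorms. A dense unital Fréchet subalgebra $A\subseteq B$ is *isoradial* if $\rho_A(S)=\rho_B(S)$ for every precompact $S\subseteq A$. By Neumann series, an isoradial subalgebra is spectral invariant.

For $T\subseteq B$, let $\dim(T,\eta)$ be the least dimension of a subspace which comes within $\eta$ of every point of $T$. A finite set $S\subseteq B$ has *zero entropy* if
$$\dim(S^n,\theta^n)\le e^{o(n)}\qquad\text{for every }0<\theta<1.$$

**Lemma 5.2.** *Let $A$ be a nuclear Fréchet subalgebra of $B$. If $S\subseteq A$ is finite and $\rho_A(S)<\infty$, then $S$ has zero entropy.*

*Proof.* Fix $r>\max(1,\rho_A(S))$. By (N2), for each $q$ there is a continuous seminorm $p$ with $\dim(\{p\le1\},\eta)=O(\eta^{-1/q})$. On $S^n$ we have $p=O(r^n)$. Hence $\dim(S^n,\theta^n)=O((r/\theta)^{n/q})$, and $q$ is arbitrary. ∎

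Call $\phi\colon[0,\infty)\to[0,\infty)$ *admissible* if it is concave, increasing and unbounded, with $\phi(0)=0$ and $\phi(t)=o(t)$. Such a function is subadditive. Every sequence which is $o(n)$ is dominated for $n\ge1$ by an admissible function.

**Proposition 5.3.** *Let $K_0\subseteq K_1\subseteq\cdots$ be compact absolutely convex subsets of the unit ball of $B$, whose union has dense span. Assume that $1\in K_0$ and $K_nK_m\subseteq K_{n+m}$. Suppose that $\phi$ is admissible, $c$ is a positive integer, and*
$$\log M_B(K_n,4^{-n})\le e^{c\phi(n)}\qquad\text{for all large }n.$$
*Then $B$ has a nuclear $m$-convex isoradial Fréchet subalgebra $A$, whose norms satisfy $\|a\|_k\le e^{k\phi(n)}$ for $a\in K_n$. If each $K_n$ is self-adjoint, $A$ is a \*-subalgebra.*

*Proof.* Put $W_n=\{a\in2^nK_n:\|a\|\le1\}$. These sets are compact, absolutely convex and increasing, and $W_nW_m\subseteq W_{n+m}$.

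For admissible $\psi$, let $U_\psi$ be the closed absolutely convex hull of $\bigcup_ne^{-\psi(n)}W_n$. It is the unit ball of a Banach algebra in $B$. For $k\ge1$ write $U_k=U_{k\phi}$, with norm $\|\ \|_k$, and let $A$ be the intersection of these Banach algebras. Splitting the generating sets at the index $n$ gives
$$U_{k+c}\subseteq W_n+\varepsilon_nU_k,\qquad \varepsilon_n=e^{-c\phi(n)}.\tag{5.4}$$

We first prove nuclearity. For large $n$, the set $W_n$ has a $2^{-n}$-net in the norm of $B$ with at most $\exp(1/\varepsilon_n)$ points. If $a,b\in W_n$ and $\|a-b\|\le2^{-n}$, then $2^n(a-b)\in W_{3n}$. So for large $n$,
$$\|a-b\|_k\le2^{-n}e^{k\phi(3n)}\le\varepsilon_n.$$
By (5.4), $U_{k+c}$ is covered by $\exp(1/\varepsilon_n)$ balls of $\|\ \|_k$-radius $2\varepsilon_n$. Since $\varepsilon_n\to0$ and $\varepsilon_n/\varepsilon_{n+1}$ is bounded, (N1) shows that $A$ is nuclear.

Now let $S\subseteq A$ be bounded, and put $r=\sup_{a\in S}\|a\|$. Fix $k$ and $\varepsilon>0$. By (5.4) there are $L$ and $n$ such that each $a\in S$ can be written $a'+a''$, with $a'\in LW_n$ and $\|a''\|_k\le\varepsilon$. Then $\|a'\|\le r+\varepsilon$. Hence $a'\in(r+\varepsilon)W_m$, for some $m\ge1$ independent of $a$.

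Put $\psi(t)=\min(k\phi(t),\varepsilon t/m)$. This function is admissible, and it equals $k\phi(t)$ for large $t$. So the submultiplicative norm with unit ball $U_\psi$ is equivalent to $\|\ \|_k$, and is no larger. On $S$ it is at most $(r+\varepsilon)e^\varepsilon+\varepsilon$.

As $k$ and $\varepsilon$ are arbitrary, $\rho_A(S)\le r$. Applying this to $S^j$ and taking $j$th roots gives $\rho_A(S)\le\rho_B(S)$. The reverse inequality is clear. ∎

We shall use the following volume estimate. If a subset $K$ of the unit ball of a normed space lies within $\eta\le1$ of a subspace of dimension $q$, then
$$\log M(K,4\eta)\le2q\log(1+2/\eta).\tag{5.5}$$

**Theorem 5.6.** *Let $D\subseteq B$ be a countable set which contains $1$ and generates a dense subalgebra. Then $D$ lies in a nuclear isoradial Fréchet subalgebra if and only if each finite subset of $D$ has zero entropy. In that case the subalgebra can be taken $m$-convex, and self-adjoint if $D$ is.*

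*Proof.* Necessity is Lemma 5.2.

For sufficiency, enumerate $D$ as $a_1,a_2,\dots$, and scale these elements down to have norm at most $1$. This preserves zero entropy. Let $S_j=\{1,a_1,\dots,a_j\}$, with the adjoints included if $D$ is self-adjoint. Choose integers $1\le\ell_1<\ell_2<\cdots$ so that
$$\dim(S_j^n,16^{-n})\le e^{n/j}\qquad(n\ge\ell_j).$$

Give $a_j$, and its adjoint if included, the length $\ell_j$. Let $K_n$ be the absolutely convex hull of the words of total length at most $n$. For $\ell_j\le n<\ell_{j+1}$, these words lie in $S_j^n$. By (5.5), $\log M_B(K_n,4^{-n})\le e^{o(n)}$. Now apply Proposition 5.3. ∎

## §6 Examples

We finish the proof of Theorem C, and identify the entropy condition for groups and for diffeomorphisms.

**Theorem 6.1.** *Suppose that a unital C\*-algebra $B$ has a dense nuclear isoradial Fréchet \*-subalgebra $A$. Then $B$ is a nuclear C\*-algebra, and every nonzero quotient of $B$ has a tracial state.*

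*Proof.* By Lemma 5.2, every finite subset of $A$ has zero entropy.

Let $C$ be a C\*-algebra. Let $x=\sum_{i=1}^ms_i\otimes c_i$ be self-adjoint, with $s_i\in A$ and $\|c_i\|\le1$. Expand $x^n$, and replace each word in the $s_i$ by a $\theta^n$-approximation from a subspace $F$ of dimension $e^{o(n)}$. This gives $y\in F\otimes C$ with $\|x^n-y\|_{\max}\le(m\theta)^n$.

Expansion in an Auerbach basis of $F$ gives $\|y\|_{\max}\le\dim F\,\|y\|_{\min}$. Hence
$$\|x\|_{\max}^n\le e^{o(n)}\big(\|x\|_{\min}^n+(m\theta)^n\big).$$
Let $n\to\infty$ and then $\theta\to0$. The two norms agree on $x$. By the C\*-identity and density, they agree everywhere.

For the second statement, pass to the quotient. The image of $A$ is dense, and its finite subsets still have zero entropy. If there is no tracial state, then by [Ha, Lemma 2.1] there are $s_1,\dots,s_m$ with $\sum s_i^*s_i=1$ and $\|\sum s_is_i^*\|<1$. After perturbing and scaling, we may take the $s_i$ in the image of $A$, with
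$$\sum s_i^*s_i\ge1,\qquad \Big\|\sum s_is_i^*\Big\|\le\tau^2<1.$$

The column formed by all words of length $n$ has norm at least $1$. The corresponding row has norm at most $\tau^n$.

For a row $(y_w)$ and a functional $\xi$ of norm one, the quantity $(\sum_w|\xi(y_w)|^2)^{1/2}$ is at most the norm of the row. So if the entries lie in $F$, an Auerbach basis bounds the column norm by $\dim F$ times the row norm. Approximating as before, we get
$$1\le e^{o(n)}\big(\tau^n+(m\theta)^n\big).$$
This is false for $\theta<1/m$. ∎

Thus the subalgebras given by Theorem A are never isoradial for Cuntz algebras, or for reduced C\*-algebras of nonamenable discrete groups.

For lower bounds on entropy we use the following observation. If $w_1,\dots,w_q$ have biorthogonal functionals of norm at most $1$, then
$$\dim\big(\{w_1,\dots,w_q\},\,1/(2q)\big)\ge q.\tag{6.2}$$
Indeed, a $q\times q$ matrix whose entries are within $1/(2q)$ of those of the identity is invertible.

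**Example 6.3.** Let $G$ be a finitely generated group. The functionals $a\mapsto\operatorname{tr}(g^{-1}a)$ on $C^*_r(G)$ are biorthogonal to the group elements. By (6.2) and Theorem 5.6, $G$ lies in a nuclear isoradial Fréchet subalgebra of $C_r^*(G)$ if and only if it has subexponential growth. By Theorem A, it always lies in a nuclear spectral invariant one. For comparison, $\ell^1(G)$ is hermitian only when $G$ is virtually nilpotent [Om].

For our last result we use Yomdin's reparametrization theorem [Yo], in the form found in [Gr, §3] and [Bu]. Let $M\subseteq\mathbb R^N$ be a closed manifold of dimension $d$, let $f$ be a $C^\infty$ diffeomorphism of $M$, and let $r\ge1$. Then there are $\delta,C>0$ such that every set
$$\{y:\operatorname{dist}(f^ix,f^iy)\le\delta\text{ for }0\le i\le n\}$$
is covered by the images of at most $C(c\|Df\|^{d/r})^n$ maps $\psi\colon[0,1]^d\to M$ of class $C^r$, with $\|f^i\circ\psi\|_{C^r}\le C$ for $0\le i\le n$. The constant $c$ depends only on $r$ and $M$.

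**Theorem 6.4.** *Let $T$ be a $C^\infty$ diffeomorphism of a closed manifold $M$, and let $u\in C(M)\rtimes_T\mathbb Z$ be the implementing unitary. There is a nuclear isoradial Fréchet \*-subalgebra containing $C^\infty(M)$ and $u$ if and only if $T$ has topological entropy zero.*

*Proof.* We take $ufu^*=f\circ T$.

Suppose that the entropy is positive. Then there are $\varepsilon,h>0$ and, for infinitely many $n$, an $(n,\varepsilon)$-separated set $Q_n$ with at least $e^{hn}$ points. Choose smooth functions $f_1,\dots,f_m$ whose supports have diameter less than $\varepsilon$, such that the sets $\{f_i=1\}$ cover $M$.

For $x\in Q_n$, choose indices $i_k$ with $f_{i_k}(T^kx)=1$. Then
$$(f_{i_0}u)\cdots(f_{i_{n-1}}u)=F_xu^n,\qquad F_x(y)=\delta_{xy}\quad(y\in Q_n).$$
These words have biorthogonal functionals of norm one, and $|Q_n|\le m^n$. By (6.2) with $\theta=1/(2m)$, the set $\{f_1u,\dots,f_mu\}$ does not have zero entropy. Lemma 5.2 rules out the subalgebra.

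Now suppose that the entropy is zero. Apply Yomdin's theorem with a high order of differentiability to a high power of $T$, and cover $M$ by subexponentially many of the sets occurring there. We find that for each $r$ there is $C_r$ with the following property. For every $n$, the manifold $M$ is covered by at most $C_re^{n/r}$ maps $\psi$ satisfying
$$\|T^i\circ\psi\|_{C^r}\le C_r\qquad(|i|\le n).$$
Below, $C_r$ may change from line to line.

Place $M$ inside $(0,2\pi)^N$, and write $e_\xi(x)=e^{\sqrt{-1}\,\xi\cdot x}$ for $\xi\in\mathbb Z^N$. For $\Xi\ge1$, let $K(n,\Xi)$ be the absolutely convex hull of the elements
$$u^j\prod_{|i|\le n}e_{\xi_i}\circ T^i,\qquad |j|\le n,\quad\sum|\xi_i|\le\Xi.$$
An element of $K(n,\Xi)$ has the form $\sum_{|j|\le n}u^jg_j$, where $\|g_j\|\le1$ and $\|g_j\circ\psi\|_{C^r}\le C_r\Xi^r$ for each of our maps $\psi$.

Subdivide each cube $[0,1]^d$ and apply Taylor's theorem. The tuple of functions $g_j\circ\psi$ then lies within $100^{-n}$, in the sup norm, of a fixed space of piecewise polynomials of dimension at most
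$$C_r(2n+1)\,e^{n/r}\,100^{dn/r}\,\Xi^d.$$
Two elements at distance greater than $4^{-n}$ differ in some coefficient by more than $4^{-n}/(2n+1)$, which is at least $4\cdot100^{-n}$. Apply (5.5), and choose the best $r$ for each $n$. We obtain a sequence $\chi(n)=o(n)$, independent of $\Xi$, with
$$\log M_B(K(n,\Xi),4^{-n})\le e^{\chi(n)}\,\Xi^d.\tag{6.5}$$

Choose an admissible $\phi$ with $\phi(n)\ge\max(\chi(n),\log n)$. Give $u^{\pm1}$ the length $1$. Give $e_\xi$ the least integer length $\ell\ge1$ with $|\xi|\le e^{\phi(\ell)}$. Let $K_n$ be the absolutely convex hull of the words of total length at most $n$.

Then $K_n\subseteq K(n,ne^{\phi(n)})$. By (6.5), Proposition 5.3 applies with $c=2d+1$, and gives a nuclear isoradial \*-subalgebra $A$ containing $u$. By the minimality of $\ell$ and the subadditivity of $\phi$,
$$\|e_\xi\|_k\le e^{k\phi(1)}\max(1,|\xi|)^k.$$
Every smooth function on $M$ is a series $\sum c_\xi e_\xi$ with rapidly decreasing coefficients. Hence $C^\infty(M)\subseteq A$. ∎

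**Question 6.6.** In Corollary 4.6, can $A$ be chosen so that the Chern character is also surjective?
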